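\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Null-homologous Maslov-zero Lagrangian tori\\[2mm]
in Calabi-Yau manifolds}
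\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\small
A Lagrangian submanifold is Maslov-zero if every disk with boundary on it
has Maslov index zero. Seidel asked whether a Maslov-zero Lagrangian torus
in a Calabi-Yau surface must have a non-zero homology class. Entov and
Verbitsky proved that in K\"ahler K3 surfaces, and in K\"ahler tori of any
dimension, this class is non-zero and primitive. We show that the answer
is negative in every complex dimension $n\geq 4$. There is a simply
connected projective Calabi-Yau $n$-fold in which null-homologous
Maslov-zero Lagrangian tori fiber an open set of almost full volume. We
also find Maslov-zero tori of unbounded divisibility in a Calabi-Yau
threefold and in Hilbert schemes of a K3 surface. The null-homologous tori
come from the Borcea-Voisin construction, applied to a threefold whose
symplectomorphisms act transitively on the primitive classes in its middle
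homology.
\end{abstract}

{\small \tableofcontents}

\section{Main results}
\label{sec:main}

In this paper a {\bf Calabi-Yau $n$-fold} is a simply connected projective
manifold $X$, $\dim_\C X=n$, which has a nowhere vanishing holomorphic
$n$-form $\Omega$ and satisfies $H^{p,0}(X)=0$ for $0<p<n$. Fix a K\"ahler
form $\omega$ on $X$. A Lagrangian submanifold $L\subset (X,\omega)$ is
{\bf Maslov-zero} if the Maslov index vanishes on $\pi_2(X,L)$. The
{\bf phase} of an oriented Lagrangian submanifold $L$ is the map $L\to S^1$
given by the argument of $\Omega|_L$.

All our Lagrangian submanifolds are closed and embedded, and homology is
taken over $\Z$ unless indicated otherwise. A class is {\bf primitive} if
it is not divisible by any integer $d>1$. A K\"ahler form is
{\bf rational} if its cohomology class is.

Three standard facts will be used without further comment.

\bigskip\noindent
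- The Maslov index of a disk is twice the winding number of the phase along
its boundary. So, in a simply connected K\"ahler manifold with a
holomorphic volume form, $L$ is Maslov-zero exactly when its phase is
homotopic to a constant.

\bigskip\noindent
- If the phase is constant, that is, if $L$ is {\bf special}, then
$\int_L\Omega\neq 0$, and $[L]$ has infinite order.

\bigskip\noindent
- By Moser's theorem, the members of a connected smooth family of compact
K\"ahler manifolds with a locally constant K\"ahler class are
symplectomorphic. In particular, the K\"ahler forms in
Theorem~\ref{thm:main} may be replaced by the Ricci-flat forms in the same
classes.

\bigskip
The weak form of the Strominger-Yau-Zaslow conjecture predicts that, near a
maximal degeneration, most of the volume of a Calabi-Yau manifold is
fibered by special Lagrangian tori (see e.g. \cite{Li}). The next
definition keeps the symplectic part of this prediction.

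\begin{definition}
Let $x\in H_n(X)$ and $0<\eps<1$. An {\bf $\eps$-fibration in the class
$x$} is a locally trivial fibration $U\to B$ of an open set
$U\subset (X,\omega)$, not necessarily connected, such that

\smallskip\noindent
(A) $\Vol(U)>(1-\eps)\Vol(X)$;

\smallskip\noindent
(B) each fiber is a Maslov-zero Lagrangian torus which, suitably oriented,
represents $x$.
\end{definition}

Here is our main result.

\begin{theorem}\label{thm:main}
\

\smallskip\noindent
(A) For each $n\geq 4$ there exist a Calabi-Yau $n$-fold $X$ and a subgroup
$\Lambda\subset H_n(X)$ of rank $120$ with the following property. For any
$0<\eps<1$ there is a rational K\"ahler form $\omega$ on $X$ such that
$(X,\omega)$ has an $\eps$-fibration in {\it every} class $x\in\Lambda$.

In particular, $(X,\omega)$ contains a Maslov-zero Lagrangian torus $L$
with $[L]=0$ in $H_n(X;\Z)$.

\smallskip\noindent
(B) There exists a Calabi-Yau threefold with a rational K\"ahler form which
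contains, for each integer $d\geq 1$, a Maslov-zero Lagrangian torus whose
class has infinite order and is divisible by $d$.

\smallskip\noindent
(C) For each $m\geq 2$ there exist a K3 surface $S$, a rational K\"ahler
form on the hyperk\"ahler manifold $S^{[m]}$, and a class
$e\in H_{2m}(S^{[m]})$ of infinite order, such that for every primitive
$v\in\Z^m$ the class $|v|^2e$ is represented by a Maslov-zero Lagrangian
torus.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

Seidel's question \cite[Sect.~1.1, (Q5)]{SS} asks whether a Maslov-zero
Lagrangian torus in a Calabi-Yau surface has a non-zero homology class.
Abouzaid and Smith \cite{AS} showed that the class is non-zero and
primitive in the standard symplectic $\T^{2n}$. Sheridan and Smith
\cite{SS} did so for certain K\"ahler forms on a K3 surface. Entov and
Verbitsky \cite[Thm.~1.1]{EV} extended both results to all K\"ahler-type
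forms, and Smirnov \cite{Sm} later proved the non-vanishing for symplectic
homotopy K3 surfaces with $c_1=0$ by gauge theory.

Up to a finite cover, a compact K\"ahler manifold with $c_1=0$ is a product
of a torus, Calabi-Yau manifolds and hyperk\"ahler manifolds \cite{Be83}.
The theorem of \cite{EV} covers all the tori, and the other two types in
complex dimension $2$. Theorem~\ref{thm:main} shows that it fails for each
of these two types in every higher dimension where the type occurs. We know
of no earlier example of a null-homologous Maslov-zero Lagrangian torus in
a compact K\"ahler manifold with trivial canonical bundle. (Without the
K\"ahler assumption there is an easy one in the Kodaira-Thurston manifold.)

The idea behind part (A) is the following. Let $\iota$ be an involution of
a Calabi-Yau threefold $Y$, let $E$ be an elliptic curve, and let $X$ be a
resolution of $(Y\times E)/(\iota,-1)$. Take a straight circle
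$\gamma\subset E$ disjoint from $-\gamma$. For any Maslov-zero Lagrangian
torus $T\subset Y$, the product $T\times\gamma$ embeds in $X$, however $T$
meets $\iota(T)$. Its class vanishes if $[T]$ has the form $x+\iota_*x$.
Such a $T$ has zero period, so it cannot be special. We find it by applying
to a standard torus a symplectomorphism of $Y$ that does not commute with
$\iota$. As in \cite{EV}, the argument rests on the action of a large
arithmetic group on homology.

\begin{remark}
For $n=4$ the tori $L$ that we construct lie in a hypersurface
$Y\times\gamma$ with $H^2(Y\times\gamma;\R)=\R[\omega]$. Hence the
restriction $H^2(X;\R)\to H^2(L;\R)$ is zero. By \cite[Prop.~7.1]{EV},
every symplectic form close enough to $\omega$ then also admits a
null-homologous Maslov-zero Lagrangian torus.
\end{remark}

\begin{remark}
We do not decide whether a Calabi-Yau {\it threefold}, or a hyperk\"ahler
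manifold of dimension greater than $2$, can contain a null-homologous
Maslov-zero Lagrangian torus. In these two cases we only disprove
primitivity. If $Y$ above is a K3 surface, the $\iota$-invariant classes
orthogonal to the K\"ahler class form a negative definite lattice. So none
of them is the class of a Maslov-zero torus, and the construction gives
only part (B).
\end{remark}

We now state the two ingredients of part (A). The first one concerns the
threefold.

\begin{theorem}\label{thm:threefold}
Let $Y\subset\CP^5$ be a smooth complete intersection of a quadric and a
quartic, with the Fubini-Study form.

Then for any primitive $x\in H_3(Y)$ and any $0<\eps<1$ there is an
$\eps$-fibration in the class $x$.
\end{theorem}

This is proved in Section~\ref{sec:threefold}.

The second ingredient is a symplectic version of the construction of Borcea
\cite{Bo} and Voisin \cite{Vo}, which was iterated by Cynk and Hulek
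\cite{CH}.

\begin{definition}
An {\bf admissible pair} $(Y,\iota)$ is a Calabi-Yau manifold of dimension
at least $2$ with a holomorphic involution whose fixed locus is a non-empty
smooth divisor. An {\bf admissible form} on it is an $\iota$-invariant
rational K\"ahler form.
\end{definition}

\begin{proposition}\label{prop:step}
Let $(Y,\iota)$ be an admissible pair of dimension $m$. There exist an
admissible pair $(X,\iota')$ of dimension $m+1$ and a homomorphism
$J:H_m(Y)\to H_{m+1}(X)$ with the following properties.

\smallskip\noindent
(A) $J\circ\iota_*=\iota'_*\circ J=-J$.

\smallskip\noindent
(B) $J\otimes\Q$ is injective on the $(-1)$-eigenspace of $\iota_*$.

\smallskip\noindent
(C) Given an admissible form $\omega$ on $Y$ and $\eps>0$, there is an
admissible form $\omega'$ on $X$ such that, for all $x\in H_m(Y)$:

\smallskip\noindent
(C1) if $x$ is represented by a Maslov-zero Lagrangian torus, then so is
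$J(x)$;

\smallskip\noindent
(C2) if there is a $\delta$-fibration in the class $x$ and $\delta+\eps<1$,
then there is a $(\delta+\eps)$-fibration in the class $J(x)$.
\end{proposition}

This is proved in Section~\ref{sec:quotients}.

\section{Tori in the $(2,4)$ threefold -- proof of
Theorem~\ref{thm:threefold}}
\label{sec:threefold}

All smooth complete intersections of type $(2,4)$ in $\CP^5$ are
symplectomorphic, so in each step we may work with whichever one is
convenient. By adjunction and the Lefschetz theorem they are Calabi-Yau
threefolds with torsion-free homology.

\subsection{An $\eps$-fibration in one primitive class}

We transport toric fibers from a degenerate threefold. This method goes
back to Ruan \cite{Ru}.

\begin{lemma}\label{lem:one-class}
For any $0<\eps<1$ the threefold $Y$ has an $\eps$-fibration in some
primitive class.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one-class}]
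Choose real forms $q,f$ of degrees $2,4$ which are positive on
$\R^6\setminus 0$ and define a smooth complete intersection. Let
$\cY\subset\CP^5\times\C$ be the family with the fibers
\begin{equation}\label{eq:family}
Y_t:=\{\ x_0x_1=tq(x),\quad x_2x_3x_4x_5=tf(x)\ \}.
\end{equation}
The fiber $Y_t$ is smooth for all but finitely many $t$. Below, $t$ is
small and positive. The fiber $Y_0$ is the union of the eight projective
spaces
\[
P_{ij}:=\{x_i=x_j=0\},\qquad i\in\{0,1\},\ j\in\{2,3,4,5\}.
\]
Let $P^\circ_{ij}\cong(\C^*)^3$ be the part of $P_{ij}$ where the other
four coordinates are non-zero. It is fibered over an open simplex by
Lagrangian orbits of $\T^3$.

\medskip\noindent
{\sl Step 1: the fibration.}
Near $P^\circ_{ij}$ the equations \eqref{eq:family} can be solved for $x_i$
and $x_j$. So $\cY$ is smooth there and $\cY\to\C$ is a submersion. The
Fubini-Study form defines a symplectic connection. For small $t$, its
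parallel transport along $[0,t]$ embeds any given compact subset of
$\bigcup P^\circ_{ij}$ symplectically into $Y_t$.

Apply this to the preimages of large compact subsimplices. Since
$\Vol(Y_t)=\sum\Vol(P_{ij})$, we obtain an open subset of $Y_t$, of volume
greater than $(1-\eps)\Vol(Y_t)$, fibered by Lagrangian tori.

The Poincar\'e residues give holomorphic volume forms $\Omega_t$ on $Y_t$.
Near $P^\circ_{ij}$ they extend to $t=0$, and $\Omega_0$ is an invariant
volume form on $(\C^*)^3$. Its phase on each $\T^3$-orbit is constant.
Therefore the transported tori are Maslov-zero.

\medskip\noindent
{\sl Step 2: all the fibers are homologous up to sign.}
This is clear for the fibers coming from one component. It remains to
compare two components $P,P'$ that meet along a plane $\Pi$.

There is a coordinate $y$ vanishing on $P$ and not on $P'$, and a
coordinate $y'$ vanishing on $P'$ and not on $P$. They occur on the
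left-hand side of the same equation in \eqref{eq:family}. Choose a
two-dimensional orbit $O\cong\T^2$ of the compact torus in $\Pi$, so close
to a coordinate point that $qf\neq 0$ on $O$. Near $O$, solve the other
equation for the coordinate that vanishes on both $P$ and $P'$. We see that
$y$, $y'$ and two affine coordinates on $\Pi$ are coordinates on $\cY$, and
that $t=hyy'$ with $h$ nowhere zero. Replacing $y$ by $hy$, we may assume
that $t=yy'$.

Fix a small $r>0$. The set
\[
\{\ (o,y,y')\ |\ o\in O,\ yy'=t,\ |y|\leq r,\ |y'|\leq r\ \}\subset Y_t
\]
is diffeomorphic to $\T^3\times[0,1]$. As $t\to 0$, its two boundary tori
converge smoothly to tori in the open parts of $P$ and $P'$, and these are
isotopic there to $\T^3$-orbits. So for small $t$ the boundary tori are
homologous to the transported orbits, as required.

\medskip\noindent
{\sl Step 3: the class is primitive.}
Let $\Sigma_t\subset Y_t$ be the set of points with real non-negative
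homogeneous coordinates. Since $q$, $f$ and $t$ are positive, no coordinate
vanishes on $\Sigma_t$. Hence $\Sigma_t$ is a compact subset of an open
$5$-simplex, cut out transversally by two equations. It is therefore a
closed orientable $3$-manifold.

Let $T\subset P^\circ_{ij}$ be an orbit and $T_t\subset Y_t$ its transport.
The transport commutes with complex conjugation, so the real points of
$T_t$ come from the eight real points of $T$. At exactly one of these eight
points the four non-zero coordinates have the same sign. Its transport lies
on $\Sigma_t$, because \eqref{eq:family} forces $x_i$ and $x_j$ to have
that sign too. The transports of the other seven do not lie on $\Sigma_t$.

At the intersection point, conjugation acts by $+1$ on the tangent space of
$\Sigma_t$ and by $-1$ on that of $T_t$. So the intersection is
transversal, $T_t\cdot\Sigma_t=\pm1$, and $[T_t]$ is primitive.
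\end{proof}

\subsection{The action of symplectomorphisms on $H_3(Y)$}

Let $H$ be a free abelian group of finite rank with a unimodular
skew-symmetric form. For $\Delta\subset H$, denote by
$\Gamma_\Delta\subset\Sp(H)$ the group generated by the transvections
$x\mapsto x+(x\cdot\delta)\delta$, $\delta\in\Delta$. We need the following
theorem of Janssen.

\begin{claim}[\cite{Ja}; see {\cite[Thm.~3]{Be86}}]\label{claim:janssen}
Assume that $\Delta$ generates $H$, is a single $\Gamma_\Delta$-orbit, and
contains six elements whose intersection graph is the Dynkin diagram $E_6$.
Then $\Gamma_\Delta=\Sp(H)$, unless there is a function $\kappa:H\to\Z/2$
such that
\begin{equation}\label{eq:kappa}
\kappa(x+y)=\kappa(x)+\kappa(y)+x\cdot y,\qquad \kappa|_\Delta\equiv 1.
\end{equation}
\end{claim}

Beauville \cite{Be86} used this to compute the monodromy groups of complete
intersections. The next lemma is a case of his computation. We include a
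proof, since it matters here that the group is all of $\Sp$ and not merely
a subgroup of finite index.

\begin{lemma}\label{lem:monodromy}
Every element of $\Sp(H_3(Y))$ is induced by a symplectomorphism of~$Y$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:monodromy}]
Consider the linear system of quartic sections of the smooth quadric
\[
Q:=\{\ x_0x_1=x_2^2+x_3^2+x_4^2+x_5^2\ \},
\]
and let $Y$ be a smooth member. Parallel transport realizes the monodromy
of the family of smooth members by symplectomorphisms of $Y$.

Let $\Delta\subset H:=H_3(Y)$ be the set of all vanishing cycles, with both
orientations. By Lefschetz theory \cite{La}, the monodromy group is
$\Gamma_\Delta$, it acts transitively on $\Delta$ up to sign, and $\Delta$
generates the kernel of $H_3(Y)\to H_3(Q)=0$. A general singular member has
a single node, and the pairs (member, singular point) form an irreducible
variety. Hence the sphere collapsing to {\it any} node of any member gives
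an element of $\Delta$.

Consider a member
\[
x_0^2(x_2^2+x_3^2)+x_0x_4^3+\sum_{i=1}^5c_ix_i^4=0
\]
with general $c_i$. It has an $E_6$ singularity at $(1:0:\ldots:0)$, and it
is smooth elsewhere by Bertini's theorem. So $\Delta$ contains an
$E_6$-configuration. In particular, it contains $\delta,\delta'$ with
$\delta\cdot\delta'=1$. Their transvections generate a copy of $SL(2,\Z)$,
which has an element sending $\delta$ to $-\delta$. Thus $\Delta$ is a
single orbit, and by Claim~\ref{claim:janssen} we only have to exclude
\eqref{eq:kappa}.

Take a plane $\Pi\subset Q$ and let $N$ be its normal bundle in $Q$. There
is an exact sequence
\[
0\to\cO_\Pi(2)\to\cO_\Pi(3)^{\oplus 3}\to N^*(4)\to 0.
\]
Denoting the hyperplane class by $h$, we get
\[
c(N^*(4))=\frac{(1+3h)^3}{1+2h}=1+7h+13h^2.
\]
The differentials of the quartics containing $\Pi$ give all the sections of
$\cO_\Pi(3)^{\oplus3}$, and these generate $N^*(4)$. So for a general
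member $Y_0\supset\Pi$ the corresponding section of $N^*(4)$ has $13$
transversal zeros. Away from them $Y_0$ is smooth (outside $\Pi$, by
Bertini's theorem). Near each zero there are coordinates $y_1,y_2,s_1,s_2$
on $Q$ in which
\[
\Pi=\{y_1=y_2=0\},\qquad Y_0=\{y_1s_1+y_2s_2=0\}.
\]
Thus $Y_0$ has $13$ nodes. A nearby smooth member contains $13$ disjoint
vanishing spheres, with classes $\delta_1,\ldots,\delta_{13}\in\Delta$.

As in \cite{Cl}, the plane gives a relation among them. Remove from $\Pi$
small balls around the nodes and move what is left into the smooth member.
The Milnor fiber $\{y_1s_1+y_2s_2=t\}$ maps to $\C^2\setminus0$ by
$(s_1,s_2)$, and this map is a homotopy equivalence. So each boundary
sphere of the punctured plane generates the third homology of its Milnor
fiber. With suitable orientations,
\[
\delta_1+\ldots+\delta_{13}=0.
\]
Since $\delta_i\cdot\delta_j=0$, a function as in \eqref{eq:kappa} would
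satisfy $0=\kappa(0)=13$ in $\Z/2$. This is absurd, so
$\Gamma_\Delta=\Sp(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
Lemma~\ref{lem:one-class} gives an $\eps$-fibration in a primitive class
$x_0$. The group $\Sp(H_3(Y))$ acts transitively on primitive classes, so
by Lemma~\ref{lem:monodromy} some symplectomorphism sends $x_0$ to $x$. It
preserves volumes and Maslov indices. Hence it carries our fibration to an
$\eps$-fibration in the class $x$.
\end{proof}

\section{Resolutions of quotients}
\label{sec:quotients}

\subsection{K\"ahler forms and homology classes}
\label{subsec:resolution}

Let $M$ be a projective manifold with a rational K\"ahler form $\omega$.
Let $G$ be a finite group of holomorphic automorphisms of $M$ preserving
$\omega$, and let $M^\circ\subset M$ be the open set where the action is
free. Let $r:X\to M/G$ be a projective resolution such that:

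\smallskip\noindent
- $r$ is an isomorphism over $M^\circ/G$;

\smallskip\noindent
- $R:=X\setminus (M^\circ/G)$ is a divisor, and $-R$ is $r$-ample.

\smallskip
We will meet two examples. In the first, $G=\Z/2$, the fixed locus has
codimension $2$, and $X$ is the quotient of the blow-up of the fixed locus.
In the second, $M=S^m$ for a surface $S$, $G$ is the symmetric group, and
$r$ is the Hilbert-Chow morphism. The following two lemmas are of a
standard kind.

\begin{lemma}\label{lem:form}
For any compact $K\subset M^\circ/G$ there is a rational K\"ahler form on
$X$ which coincides near $K$ with the form induced by $\omega$. Its total
volume can be made arbitrarily close to $\Vol(M)/|G|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Local potentials of $\omega$ that are invariant under the stabilizers give
continuous functions on open subsets of $X$. They define a closed positive
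current $\theta$ on $X$, which on $X\setminus R$ is the K\"ahler form
induced by $\omega$. Its class is the pull-back of an ample rational class
on $M/G$. So for a small rational $a>0$ the class $[\theta]-a[R]$ contains
a K\"ahler form $\eta$. Writing $[R]$ also for the current of integration,
we have
\[
\eta=\theta-a[R]+dd^c\psi,
\]
where $\psi$ is smooth outside $R$.

Choose a smooth function $\chi:X\to[0,1]$ equal to $1$ near $R$ and to $0$
near $K$. For a small rational $s>0$ set
\[
\theta_s:=\theta-sa[R]+s\,dd^c(\chi\psi).
\]
Near $R$ this equals $(1-s)\theta+s\eta$. Away from $R$ it is a small
smooth perturbation of $\theta$, and near $K$ it equals $\theta$. Thus
$\theta_s$ is a strictly positive current with continuous local potentials.
Write $\theta_s=\alpha+dd^c\varphi$, where $\alpha$ is a smooth closed
form, and $\varphi$ is continuous on $X$ and smooth outside $R$.

Choose $c>0$ so small that $\alpha+dd^c(\varphi-c\chi)$ is still strictly
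positive. By Richberg's theorem (\cite{Ri}, see \cite[Ch.~I, \S5.E]{De}),
$\varphi$ is a uniform limit of smooth functions $\varphi'$ with
$\alpha+dd^c\varphi'>0$. Take one with $|\varphi'-\varphi|<c/4$. Let
$\varphi''$ be the regularized maximum of $\varphi-c\chi$ and
$\varphi'-c/2$, with a small enough regularization parameter. Then
$\varphi''=\varphi'-c/2$ near $R$ and $\varphi''=\varphi$ near $K$. So
$\alpha+dd^c\varphi''$ is a smooth K\"ahler form equal to $\theta$ near
$K$. Its class $[\theta]-sa[R]$ is rational and tends to $[\theta]$ as
$s\to0$, which gives the statement about the volume.
\end{proof}

\begin{lemma}\label{lem:homology}
There are homomorphisms $j:H_k(M)\to H_k(X)$ such that:

\smallskip\noindent
(A) for a cycle in $M^\circ$, the image of its class under $j$ is the class
of its projection to $M^\circ/G\subset X$;

\smallskip\noindent
(B) $j\circ g_*=j$ for all $g\in G$;

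\smallskip\noindent
(C) $j\otimes\Q$ is injective on $H_k(M;\Q)^G$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:homology}]
Resolve the rational map $M\dashrightarrow X$ equivariantly. We get a
projective $G$-manifold $\widehat M$, an equivariant morphism
$b:\widehat M\to M$ which is an isomorphism over $M^\circ$, and a
$G$-invariant morphism $\pi:\widehat M\to X$. Set $j:=\pi_*b^!$, where
$b^!$ is Poincar\'e dual to $b^*$.

For a cycle in $M^\circ$, the map $b^!$ sends its class to the class of its
preimage. This gives (A), and equivariance gives (B). Since $b_*b^!$ is the
identity, $r_*\circ j$ is the map induced by the projection $M\to M/G$.
That map is injective on $H_k(M;\Q)^G$, whence (C).
\end{proof}

\subsection{The Borcea-Voisin step -- proof of Proposition~\ref{prop:step}}

Let $E:=\C/(\Z+\sqrt{-1}\Z)$, with the coordinate $z$ and the flat form
$\omega_E$ of area $1$. Let $D\subset Y$ be the fixed divisor of $\iota$,
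and let $\Omega$ be the holomorphic volume form of $Y$. Since $\iota$ is a
reflection near $D$, we have $\iota^*\Omega=-\Omega$.

The involution $\sigma:=(\iota,-1)$ of $M:=Y\times E$ has the smooth fixed
locus $D\times E[2]$ of codimension $2$, where $E[2]$ is the set of
$2$-torsion points. Let $\widehat M$ be the blow-up of this locus, and set
\[
X:=\widehat M/\sigma.
\]
Let $\iota'$ be the involution of $X$ induced by $(\iota,1)$.

\medskip\noindent
{\sl The pair $(X,\iota')$ is admissible.}
Near a fixed point of $\sigma$, choose coordinates $(u,v,\zeta)$ on $M$ such
that $(\iota,1)$ changes the sign of $u$ only and $(1,-1)$ changes the sign
of $v$ only. The corresponding part of $X$ is covered by the two charts
$(u^2,v/u,\zeta)$ and $(v^2,u/v,\zeta)$. So $X$ is a smooth projective
variety. Since $d(u^2)\wedge d(v/u)=2\,du\wedge dv$, and similarly in the
second chart, the $\sigma$-invariant form $\Omega\wedge dz$ induces a
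nowhere vanishing form on $X$. In both charts $\iota'$ is a reflection.
Outside the exceptional divisor, the fixed points of $\iota'$ come from
$D\times E$ and $Y\times E[2]$, and there it is a reflection as well.

The holomorphic forms on $M$ are spanned by $1$, $dz$, $\Omega$ and
$\Omega\wedge dz$. The two middle ones are anti-invariant under $\sigma$.
Therefore $H^{p,0}(X)=0$ for $0<p<m+1$.

The universal cover of $\widehat M$ is a blow-up of $Y\times\C$. The
manifold $X$ is its quotient by the group generated by the involutions
$(y,z)\mapsto(\iota y,\lambda-z)$, $\lambda\in\Z+\sqrt{-1}\Z$. Each of them
has fixed points. By Armstrong's theorem \cite{Ar}, the quotient of a
simply connected manifold by a properly discontinuous group generated by
elements with fixed points is simply connected. Hence $\pi_1(X)=0$.

\medskip\noindent
{\sl Parts (A) and (B).}
For $0<c<1/4$ consider the annulus and the oriented circle
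\[
A:=\{\ c\leq\Im z\leq 1/2-c\ \},\qquad \gamma:=\{\ \Im z=1/4\ \}.
\]
Since $A\cap(-A)=\emptyset$, the product $Y\times A$ embeds in $X$. Define
\[
J(x):=j(x\times[\gamma]),
\]
with $j$ from Lemma~\ref{lem:homology}. By part (A) of that lemma, $J$ is
induced by the embedding $Y\times\gamma\to X$. On this hypersurface
$\iota'$ acts as $(\iota,1)$, so $\iota'_*\circ J=J\circ\iota_*$.

Next, $\sigma_*(x\times[\gamma])=-\iota_*x\times[\gamma]$. So part (B) of
Lemma~\ref{lem:homology} gives $J\circ\iota_*=-J$. If $\iota_*x=-x$, then
$x\times[\gamma]$ is $\sigma$-invariant, and part (C) of the lemma gives
the required injectivity.

\medskip\noindent
{\sl Part (C).}
By Lemma~\ref{lem:form}, there is a rational K\"ahler form on $X$ equal to
$\omega\oplus\omega_E$ on $Y\times A$. Let $\omega'$ be its average under
$\iota'$. Averaging changes neither the form on $Y\times A$ nor the class
$[\theta]-sa[R]$, since both are $\iota'$-invariant. Taking $c$ small and
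the total volume close to $\Vol(M)/2$, we may assume that
\begin{equation}\label{eq:volume}
\Vol(Y\times A)>(1-\eps)\Vol(X).
\end{equation}

Let $T\subset Y$ be a Maslov-zero Lagrangian torus in the class $x$, and
let $\gamma'\subset A$ be a horizontal circle. Then $T\times\gamma'$ is an
embedded Lagrangian torus in $(X,\omega')$ in the class $J(x)$. Its phase
with respect to $\Omega\wedge dz$ is the pull-back of the phase of $T$, so
it is Maslov-zero. This proves (C1).

If $U\subset Y$ carries a $\delta$-fibration in the class $x$, the tori
$T\times\gamma'$ fiber the product of $U$ with the interior of $A$. By
\eqref{eq:volume}, the volume of this product exceeds
$(1-\delta)(1-\eps)\Vol(X)$. This proves (C2).
\qed

\section{Double covers and K3 surfaces}
\label{sec:covers}

Here we describe the admissible pairs to which Proposition~\ref{prop:step}
will be applied.

Let $m=2$ or $3$. Let $\{q=0\}\subset\CP^{m+1}$ be a smooth quadric, and
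let $Z=\{f=0\}$ be a smooth hypersurface of degree $m+1$ transversal to it.
Set
\[
Y^{(m)}:=\{\ w^2=q(x),\ f(x)=0\ \}\subset\CP^{m+2},\qquad
\iota(x:w):=(x:-w).
\]
This is a double cover of $Z$ and a smooth complete intersection of type
$(2,m+1)$. The fixed locus of $\iota$ is the smooth divisor $w=0$. So
$(Y^{(m)},\iota)$ is an admissible pair, and the Fubini-Study form $\omega$
is admissible.

\begin{lemma}\label{lem:classes}
For a suitable choice of $f$ the following holds.

\smallskip\noindent
(A) There are $V,W\in H_3(Y^{(3)})$ with $(V+\iota_*V)\cdot W=1$.

\smallskip\noindent
(B) Let $D_5\subset\Z^5$ be the lattice of vectors with an even sum of
coordinates. There is a homomorphism $\rho:D_5\to H_2(Y^{(2)})$ such that
$\omega$ vanishes on its image and
\[
\rho(v)\cdot\rho(v')=-\langle v,v'\rangle,\qquad
\rho(v)\cdot\iota_*\rho(v')=0
\]
for all $v,v'\in D_5$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
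Choose coordinates so that $q\neq0$ at $p:=(1:0:\ldots:0)$. The quartic
$x_0^2(x_1^2+x_2^2+x_3^2)+x_0x_4^3$ has an $A_2$ singularity at $p$. The
cubic $x_0x_1^2+x_1x_2^2+x_2x_3^2$ has a $D_5$ singularity there. Let $f$
be a general small perturbation of the first polynomial if $m=3$, and of
the second one if $m=2$.

The intersection of $Z$ with a small ball around $p$ is the Milnor fiber of
the singularity. Over this ball the double cover is trivial. So $Y^{(m)}$
contains a copy $\Phi$ of the Milnor fiber such that
$\Phi\cap\iota(\Phi)=\emptyset$ and $\omega|_\Phi$ is exact. For (A), take
$V,W\in H_3(\Phi)$ with $V\cdot W=1$. For (B), the intersection lattice
$H_2(\Phi)$ is $D_5$ with the opposite sign, and $\rho$ is induced by the
inclusion of $\Phi$.
\end{proof}

For K3 surfaces, the role of Theorem~\ref{thm:threefold} is played by the
following well-known consequence of hyperk\"ahler rotation \cite{HL}.

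\begin{lemma}\label{lem:K3}
Let $\omega$ be a rational K\"ahler form on a K3 surface $S$. Then any
primitive $u\in H_2(S)$ with $u\cdot u=0$ and $\omega(u)=0$ is represented
by a Maslov-zero Lagrangian torus.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:K3}]
Surfaces of Picard number $20$ are dense among polarized K3 surfaces. So,
without changing the symplectic manifold, we may assume that $S$ has Picard
number $20$ and that $\omega$ is Ricci-flat. Then the plane spanned by
$[\Re\Omega]$ and $[\Im\Omega]$ is rational. Moreover $\int_u\Omega\neq0$,
since the orthogonal complement of this plane and $[\omega]$ is negative
definite.

Normalize $\Omega$ so that $\int_u\Omega>0$ and
$(\omega,\Re\Omega,\Im\Omega)$ is a hyperk\"ahler triple. Let $I$ be the
complex structure of this triple whose K\"ahler form is $\Re\Omega$. The
class $[\Re\Omega]$ is proportional to the projection of $u$ to the
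rational plane above. Hence $(S,I)$ is projective, and $u$ is of type
$(1,1)$ on it.

On a projective K3 surface, a primitive isotropic $(1,1)$-class is, up to
sign, obtained from the class of a smooth elliptic curve by reflections in
smooth rational curves \cite[Ch.~2, Prop.~3.10 and Ch.~8, Rem.~2.13]{Hu}.
Smooth $I$-holomorphic curves are special Lagrangian for $(\omega,\Omega)$.
So the elliptic curve is a Maslov-zero Lagrangian torus, and the
reflections are induced by Dehn twists in Lagrangian spheres. Applying
these twists to the torus proves the lemma.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We treat the three parts of Theorem~\ref{thm:main} in turn.

\begin{proof}[Proof of Theorem~\ref{thm:main} -- dimension $n\geq4$]
Let $X_3:=Y^{(3)}$ be as in Lemma~\ref{lem:classes}. Repeated use of
Proposition~\ref{prop:step} gives admissible pairs $X_4,X_5,\ldots$ and
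homomorphisms $J_k:H_k(X_k)\to H_{k+1}(X_{k+1})$. Set
\[
X:=X_n,\qquad F:=J_{n-1}\circ\ldots\circ J_3,\qquad
\Lambda:=F(H_3(X_3)).
\]

We first compute the rank of $\Lambda$. We have $b_3(X_3)=180$. The
$\iota$-invariant part of $H_3(X_3;\Q)$ is the third homology of the
quartic threefold $Z$, which has dimension $60$. By parts (A) and (B) of
Proposition~\ref{prop:step}, the image of $J_3$ has rank $120$. The image
of each $J_k$ is anti-invariant, so $J_{k+1}$ preserves its rank. Thus
$\Lambda$ has rank $120$.

Next we show that every element of $\Lambda$ is the image of a
{\it primitive} class. Let $V,W$ be as in Lemma~\ref{lem:classes}. Given
$y\in H_3(X_3)$, set
\[
x:=y+(1-y\cdot W)\,(V+\iota_*V).
\]
Then $x\cdot W=1$, so $x$ is primitive. Since $J_3(V+\iota_*V)=0$ in
integral homology, $F(x)=F(y)$.

Finally, fix $0<\eps<1$. Starting from the Fubini-Study form on $X_3$,
choose admissible forms on $X_4,\ldots,X_n$ by part (C) of
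Proposition~\ref{prop:step}, each time with the parameter $\eps/n$. These
forms do not depend on $x$. By Theorem~\ref{thm:threefold}, $X_3$ has an
$(\eps/n)$-fibration in the class $x$. Applying (C2) $n-3$ times, we obtain
an $\eps$-fibration of $X$ in the class $F(x)=F(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} -- dimension $3$]
Apply Proposition~\ref{prop:step} to the K3 surface $Y^{(2)}$ of
Lemma~\ref{lem:classes}. We get a Calabi-Yau threefold $X$, a rational
K\"ahler form on it, and a map $J:H_2(Y^{(2)})\to H_3(X)$. Fix $d\geq1$. By
Lemma~\ref{lem:K3} and (C1), it suffices to find a primitive isotropic
class $u$ with $\omega(u)=0$ such that $J(u)$ has infinite order and is
divisible by $d$.

The $(-1)$-eigenspace of $\iota_*$ is rational and contains the positive
class dual to $[\Re\Omega]$. So there is an integral class $y$ with
$\iota_*y=-y$ and $y\cdot y>0$. Replacing $y$ by $4y$, we may assume that
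$y\cdot y=16l$ with $l\in\Z_{>0}$. Note that $\omega(y)=0$, because
$\omega$ is invariant.

The positive integer $8ld^2-5$ is congruent to $3$ modulo $8$. By the
three-square theorem it equals $a^2+b^2+c^2$ for some integers $a,b,c$. Set
\[
v:=(2,1,a,b,c),\qquad v':=(1,-1,0,0,0).
\]
Then $|v|^2=8ld^2$, both vectors lie in $D_5$, and $\langle v,v'\rangle=1$.
Define
\[
k:=\rho(v)+\iota_*\rho(v),\qquad x:=k+dy.
\]
Since $k$ is invariant, $k\cdot y=0$. Therefore
\[
x\cdot x=-16ld^2+16ld^2=0,\qquad \omega(x)=0,\qquad
x\cdot\rho(v')\equiv-1\pmod d.
\]

The class $x$ is non-zero, since $x\cdot y>0$. Write $x=Nu$ with $u$
primitive. The congruence shows that $N$ is prime to $d$. Since $J(k)=0$,
\[
NJ(u)=dJ(y),
\]
and $J(y)$ has infinite order by part (B) of Proposition~\ref{prop:step}.
So $J(u)$ has infinite order too. Choosing integers $s,t$ with $sN+td=1$,
we get $J(u)=d\,\big(sJ(y)+tJ(u)\big)$.
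\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} -- the hyperk\"ahler case]
Let $E$ and $A\subset E$ be as in the proof of
Proposition~\ref{prop:step}, and let $S$ be the Kummer surface of
$E\times E$. By Lemma~\ref{lem:form}, $S$ has a rational K\"ahler form
equal to $\omega_E\oplus\omega_E$ on $E\times A\subset S$.

Choose distinct horizontal circles $\gamma_1,\ldots,\gamma_m\subset A$,
oriented in the same way. The set
\[
K:=\prod_{i=1}^m(E\times\gamma_i)\cong
E^m\times\gamma_1\times\ldots\times\gamma_m\subset S^m
\]
is disjoint from its images under the non-trivial permutations. So it
embeds in $S^{[m]}$. By Lemma~\ref{lem:form} again, $S^{[m]}$ has a
rational K\"ahler form equal to the product form near $K$. The holomorphic
volume form of $S^{[m]}$ also has constant coefficients near $K$, because
it is induced by that of $S^m$ \cite{Be83}.

For a primitive $v\in\Z^m$ let $T_v\subset E^m$ be the image of the
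rational Lagrangian subspace
\[
\{\ x+\sqrt{-1}\,y\in\C^m\ |\ x\in\R v,\ y\in v^\perp\ \}.
\]
Then $L_v:=T_v\times\gamma_1\times\ldots\times\gamma_m$ is a Lagrangian
torus in $S^{[m]}$ with a constant phase. So it is Maslov-zero, and its
class has infinite order.

Let $\alpha,\beta\in H_1(E)$ be the horizontal and the vertical classes.
The K\"unneth component of $[T_v]$ in $H_1(E)^{\otimes m}$ is
\[
\sum_{i=1}^m c_i\ \beta\otimes\ldots\otimes\alpha\otimes\ldots\otimes\beta,
\qquad
c_i=\int_{T_v}dy_1\wedge\ldots\wedge dx_i\wedge\ldots\wedge dy_m,
\]
with $\alpha$ and $dx_i$ in the $i$-th place. Let $v_2,\ldots,v_m$ be a
basis of $v^\perp\cap\Z^m$. This lattice has covolume $|v|$, since $v$ is
primitive. Expanding a determinant along its first column, we get
\[
\sum_{i=1}^m c_i=\pm\det(v,v_2,\ldots,v_m)=\pm|v|^2.
\]

Every other K\"unneth component of $[T_v]$ has a factor in $H_0(E)$. After
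multiplication by the corresponding $\gamma_i$, this factor gives a class
in $H_1(S)=0$. Let $a,b\in H_2(S)$ be the classes of $\alpha\times\gamma_i$
and $\beta\times\gamma_i$; they do not depend on $i$. Then, up to an
overall sign, the class of $L_v$ in $S^m$ is
\[
\sum_{i=1}^mc_i\ b\times\ldots\times a\times\ldots\times b.
\]
Since $a$ and $b$ have even degree, the symmetric group permutes these $m$
products without signs. By Lemma~\ref{lem:homology}, they all have the same
image
\[
e:=j(a\times b\times\ldots\times b)\in H_{2m}(S^{[m]}),
\]
and $[L_v]=\pm|v|^2e$ in $H_{2m}(S^{[m]})$. In particular, $e$ has infinite
order. Theorem~\ref{thm:main} is proved.
\end{proof}

\end{document}
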